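\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of H\"older stability]{A short proof of H\"older stability for the time-dependent electromagnetic potential of the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kian and Soccorsi showed that the time-dependent magnetic and electric potentials of the Schr\"odinger equation in a bounded domain depend H\"older continuously on the Dirichlet-to-Neumann map, once the divergence of the magnetic potential is prescribed. We give a short self-contained proof of their theorem. It inserts two explicit one-term wave packets into Green's formula and controls the error by the $L^2$ energy inequality alone. The electric potentials need only be Lipschitz continuous.
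\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Throughout, $T>0$ and $\Omega\subset\R^n$, $n\geq2$, is a bounded domain of class $C^2$ with outward unit normal $\nu$. We put $Q:=(0,T)\times\Omega$ and $\Sigma:=(0,T)\times\pd\Omega$. A magnetic potential $A:Q\to\R^n$ and an electric potential $q:Q\to\R$ define the operator
\begin{equation}\label{P}
P_{A,q}:=i\pd_t+\Delta_A+q,\qquad
\Delta_A:=(\nabla+iA)^2=\Delta+2iA\cdot\nabla+i(\nabla\cdot A)-|A|^2,
\end{equation}
where $\nabla$ and $\Delta$ act in $x$. We study the initial boundary value problem
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
P_{A,q}u=0&\mbox{in } Q,\\
u(0,\cdot)=0&\mbox{in }\Omega,\\
u=g&\mbox{on }\Sigma.
\end{array}\right.
\end{equation}
Write $H^{a,b}((0,T)\times X):=H^a(0,T;L^2(X))\cap L^2(0,T;H^b(X))$ for $X=\Omega$ or $X=\pd\Omega$. The Dirichlet data are taken in
$$\cH(\Sigma):=\{g\in H^{\frac94,\frac32}(\Sigma);\ g(0,\cdot)=\pd_tg(0,\cdot)=0\}.$$
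By Proposition \ref{fw} below, each such $g$ gives one solution $u_g\in H^{1,2}(Q)$, and the Dirichlet-to-Neumann (DN) map
$$\Lambda_{A,q}:\cH(\Sigma)\to L^2(\Sigma),\qquad g\mapsto(\pd_\nu+iA\cdot\nu)u_g,$$
is bounded. We denote the corresponding operator norm by $\norm{\cdot}$.

The inverse problem is to estimate a change in $(A,q)$ by the change in $\Lambda_{A,q}$. A normalization is needed, because $(A,q)$ and $(A-\nabla f,q+\pd_tf)$ have the same DN map whenever $f$ is smooth, real and zero on $\Sigma$. Prescribing $\nabla\cdot A$ removes this freedom.

\subsection{What is known so far}
For time-independent coefficients, stable recovery from the DN map is due to Bellassoued and Choulli \cite{BC} for the magnetic field in a Euclidean domain. On simple manifolds it is due to Bellassoued and Dos Santos Ferreira \cite{BD} for the electric potential, and to Bellassoued \cite{Be} for both, under a smallness condition.

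For time-dependent coefficients, Eskin \cite{E} proved uniqueness up to gauge, and logarithmic estimates were obtained in \cite{CKS,BA}. The H\"older estimates considered here are those of Kian and Soccorsi \cite{KS}. Kian and Tetlow \cite{KT} carried their method over to simple manifolds. These two articles are the closest to ours, and both rest on exact geometric optics (GO) solutions made of two amplitudes and a remainder. The recent uniqueness results of Kumar, Liu and Vashisth \cite{KLV} for a nonlinear equation also use GO solutions with several amplitudes and a remainder.

\subsection{Main result}

\begin{theorem}\label{main}
Let $M>0$. Suppose that the real-valued potentials $A_j\in W^{5,\infty}(Q)^n\cap H^6(Q)^n$ and $q_j\in W^{1,\infty}(Q)$, $j=1,2$, obey
\begin{gather}
\pd_x^\alpha A_1=\pd_x^\alpha A_2\ \mbox{ on }\Sigma\quad\mbox{for }|\alpha|\leq5,\label{c1}\\
\nabla\cdot A_1=\nabla\cdot A_2\ \mbox{ in }Q,\label{c2}\\
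\sum_{j=1}^2\left(\norm{A_j}_{W^{5,\infty}(Q)}+\norm{A_j}_{H^6(Q)}+\norm{q_j}_{W^{1,\infty}(Q)}\right)\leq M.\label{c3}
\end{gather}
Then, with a constant $C=C(T,\Omega,M)$,
\begin{align}
\norm{A_1-A_2}_{L^2(0,T;H^5(\Omega))}&\leq C\norm{\Lambda_{A_1,q_1}-\Lambda_{A_2,q_2}}^r,& r&:=\frac1{6(n+13)},\label{mA}\\
\norm{q_1-q_2}_{H^{-1}(Q)}&\leq C\norm{\Lambda_{A_1,q_1}-\Lambda_{A_2,q_2}}^s,& s&:=\frac1{6(n+3)(n+5)}.\label{mq}
\end{align}
\end{theorem}

This contains \cite[Theorem 1.1]{KS}, where in addition $\Omega$ is simply connected and the $q_j$ are bounded in $W^{4,\infty}(Q)$. All our references to \cite{KS} are to its arXiv version.

\subsection{Brief comments and outline}
The waves used in \cite{KS,KT} fill almost the whole time interval. Their leading term is corrected by a second amplitude, and then by the solution of a forward or backward problem, which has to be estimated in $L^2$, $H^2$ and $H^1$. A cutoff near $t=0$ and $t=T$ is tracked through every estimate. In \cite{KS}, the frequency space is finally split into three regions and three parameters are balanced. Three observations let us do without these steps.

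\begin{enumerate}
\item A packet of speed $2\sigma$ stays in $\Omega$ for a time $O(\sigma^{-1})$. With a single amplitude, computed from the coefficients frozen at one instant $t_0\in[0,T]$, its residual is already $O(\sigma^{-1})$ in $L^1(0,T;L^2(\Omega))$.
\item The packets need not be corrected to exact solutions. Green's formula applies to them directly, with an error bounded by \emph{products} of residuals (Lemma \ref{green}). The resulting inequality \eqref{key} is accurate enough for both potentials.
\item The data give the ray transform $I$ of $A_1-A_2$ only through $1-e^{iI}$. Pairing this function with $\Delta e^{-iI}$ produces $\int|\nabla I|^2$, which bounds the Fourier transform of $A_1-A_2$ at all frequencies at once.
\end{enumerate}

Several ingredients are borrowed. Travelling packets are used for time-independent coefficients in \cite{BC,BD,Be}, and they underlie the high-velocity method of Enss and Weder \cite{EW}. That fast waves see a time-dependent potential at a fixed time is also familiar in inverse scattering; see \cite{W,J}. Lemma \ref{green} is a boundary version of the identity behind Kohn's variational principle \cite{Ko,Ka}. The phase factors of our packets are as in \cite{KS}, and so is the idea of cancelling $e^{iI}$ by placing a derivative of $e^{-iI}$ in the amplitude; observation (3) is a variant of it. Our contribution is the shorter argument obtained by combining these ideas. No result of \cite{KS} is used.

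Section \ref{s2} treats the forward problem, and Section \ref{s3} defines the packets. We prove \eqref{mA} in Section \ref{s4} and \eqref{mq} in Section \ref{s5}. The letter $C$ always denotes a constant depending only on $T$, $\Omega$ and $M$.

\section{Analysis of the forward problem}\label{s2}

In this section $P:=P_{A,q}$, where $A$ and $q$ are real and $\norm{A}_{W^{2,\infty}(Q)}+\norm{q}_{W^{1,\infty}(Q)}\leq M$.

\begin{proposition}\label{fw}
For each $g\in\cH(\Sigma)$, problem \eqref{ibvp} has exactly one solution $u\in H^{1,2}(Q)$, and $\norm{u}_{H^{1,2}(Q)}\leq C\norm{g}_{\cH(\Sigma)}$.
\end{proposition}

The boundedness of $\Lambda_{A,q}$ follows from this and the trace theorem.

\subsection{The energy inequality}
Let $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}_0$ be the scalar product and norm of $L^2(\Omega)$, and put
$$\norm{F}_*:=\int_0^T\norm{F(t)}_0\,dt.$$
Suppose that $v\in H^{1,2}(Q)$ vanishes on $\Sigma$ and at $t=0$. Since $\langle(\Delta_A+q)v,v\rangle$ is real, we have $\frac{d}{dt}\norm{v}_0^2=2\im\langle Pv,v\rangle$. Integration in time gives
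\begin{equation}\label{energy}
\sup_{t\in[0,T]}\norm{v(t)}_0\leq2\norm{Pv}_*.
\end{equation}
In particular, the solution of \eqref{ibvp} is unique.

\subsection{Completion of the proof of Proposition \ref{fw}}
Write $P=i\pd_t+\Delta+B(t)$. The operator $B(t)$ and its time derivative $B'(t)$ have norm at most $C$ from $H^1(\Omega)$ to $L^2(\Omega)$. We recall that $w\mapsto(\Delta w,w_{|\pd\Omega})$ is an isomorphism from $H^2(\Omega)$ onto $L^2(\Omega)\times H^{3/2}(\pd\Omega)$, see \cite[Theorem 2.4.2.5]{G}.

Let $G(t)$ be the harmonic extension of $g(t)$. Harmonic extension is bounded from $H^{3/2}(\pd\Omega)$ to $H^2(\Omega)$. It is also bounded from $L^2(\pd\Omega)$ to $L^2(\Omega)$, because $\int_\Omega G\Delta w=\int_{\pd\Omega}g\,\pd_\nu w$ for $w\in H^2(\Omega)\cap H_0^1(\Omega)$. Hence $G\in H^{2,2}(Q)$. This space embeds in $H^1(0,T;H^1(\Omega))$, as one sees by extension to $\R^{1+n}$ and Fourier transformation. Therefore $F:=-PG=-i\pd_tG-BG$ satisfies
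$$F(0)=0,\qquad \norm{G}_{H^{1,2}(Q)}+\norm{F}_{H^1(0,T;L^2(\Omega))}\leq C\norm{g}_{\cH(\Sigma)}.$$

We solve $Pv=F$ by Galerkin's method, cf. \cite[Chapter 3]{LM}. Let $\Pi_k$ be the orthogonal projection onto the span of the first $k$ Dirichlet eigenfunctions of $\Delta$. Let $v_k$, with values in this span, solve the linear ordinary differential equation
$$iv_k'+\Delta v_k+\Pi_kBv_k=\Pi_kF,\qquad v_k(0)=0.$$
Then $v_k'(0)=0$. The equation, elliptic regularity and $\norm{\nabla v_k}_0^2\leq\norm{v_k}_0\norm{\Delta v_k}_0$ give
$$\norm{v_k}_{H^2(\Omega)}^2\leq C(E+\norm{F}_0^2),\qquad E:=\norm{v_k}_0^2+\norm{v_k'}_0^2.$$
Pair the equation with $v_k$ and its time derivative with $v_k'$. Taking imaginary parts, we obtain
$$E'=2\im\langle F,v_k\rangle+2\im\langle F'-B'v_k,v_k'\rangle\leq C(E+\norm{F}_0^2+\norm{F'}_0^2),\qquad E(0)=0.$$
By Gronwall's lemma, $\norm{v_k}_{H^{1,2}(Q)}\leq C\norm{g}_{\cH(\Sigma)}$. A subsequence converges weakly in $H^{1,2}(Q)$ to some $v$ that vanishes on $\Sigma$ and at $t=0$. Since $\Pi_l(Pv_k-F)=0$ for $k\geq l$, we have $Pv=F$, and $u:=G+v$ is the required solution. \qed

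\section{Approximate GO solutions}\label{s3}

From now on the hypotheses of Theorem \ref{main} are in force. We put
$$P_j:=P_{A_j,q_j},\quad\Lambda_j:=\Lambda_{A_j,q_j},\quad A:=A_1-A_2,\quad q:=q_1-q_2,\quad m:=\sup_{t\in[0,T]}\norm{A(t)}_0,$$
and extend $A$ and $q$ by zero for $x\notin\Omega$. By \eqref{c1}--\eqref{c3},
\begin{equation}\label{regA}
\sup_{t\in[0,T]}\norm{A(t)}_{C^4(\R^n)}+\norm{A}_{L^2(0,T;H^6(\R^n))}\leq C,\qquad\nabla\cdot A=0\ \mbox{ in }[0,T]\times\R^n.
\end{equation}
We fix a ball $B_R=\{|x|<R\}$ containing $\overline\Omega$, and a real function $\chi\in C_0^\infty(-1,1)$ with $\int\chi^2=1$.

Let $t_0\in[0,T]$ and $\omega\in\mathbb S^{n-1}$. Stein's extension operator \cite[Chapter VI, Theorem 5]{St} is bounded from $W^{3,\infty}(\Omega)$ to $W^{3,\infty}(\R^n)$. Together with a cutoff, it extends $A_2(t_0)$ to a real field $\tilde A_2$ supported in $B_R$, with $\norm{\tilde A_2}_{C^2(\R^n)}\leq C$. The real functions
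\begin{equation}\label{phi}
\phi(x):=\int_0^\infty\omega\cdot A(t_0,x+\kappa\omega)\,d\kappa,\qquad
\psi(x):=\int_0^\infty\omega\cdot\tilde A_2(x+\kappa\omega)\,d\kappa
\end{equation}
have $C^2$ norms at most $C$. They satisfy $\omega\cdot\nabla\phi=-\omega\cdot A(t_0)$ and $\omega\cdot\nabla\psi=-\omega\cdot\tilde A_2$. Take any $\beta\in C^2(\overline\Omega)$ with $\omega\cdot\nabla\beta=0$ and $\norm{\beta}_{C^2(\overline\Omega)}\leq1$. The amplitudes $a_1:=\beta e^{i(\phi+\psi)}$ and $a_2:=e^{i\psi}$ then obey
\begin{equation}\label{transport}
\omega\cdot(\nabla+iA_j(t_0))a_j=0\ \mbox{ in }\Omega,\qquad\norm{a_j}_{C^2(\overline\Omega)}\leq C.
\end{equation}

For $\sigma\geq\sigma_0:=\max(1,(R+1)/T)$, choose a closed interval $J\subset[0,T]$ of length $(R+1)/\sigma$ that contains $t_0$, and call its midpoint $t_1$. Our two packets are
$$U_j:=e^{i\theta}\rho\,a_j,\qquad\theta:=\sigma x\cdot\omega-\sigma^2t,\qquad\rho:=\chi\bigl(2\sigma(t-t_1)-x\cdot\omega\bigr).$$
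On $\overline Q$, the function $\rho$ vanishes unless $t$ lies in a compact subset of the interior of $J$. Its derivatives in $x$ are bounded independently of $\sigma$.

\begin{lemma}\label{packets}
The packets lie in $H^{1,2}(Q)$, vanish near $t=0$ and $t=T$, and satisfy
\begin{gather}
\norm{P_1U_1}_*+\norm{P_2U_2}_*\leq C\sigma^{-1},\label{p1}\\
|(P_1-P_2)U_j-(q-2\sigma\omega\cdot A)U_j|\leq C|A|\,\mathbf 1_J(t)\quad\mbox{in }Q,\ j=1,2,\label{p2}\\
\norm{P_2U_1}_*+\norm{P_1U_2}_*\leq C(\sigma^{-1}+m),\label{p3}\\
\norm{U_1}_{\cH(\Sigma)}\norm{U_2}_{L^2(\Sigma)}\leq C\sigma^5.\label{p4}
\end{gather}
\end{lemma}

\begin{proof}
The first two assertions are clear. We have
$$e^{-i\theta}P_je^{i\theta}=P_j+2i\sigma\omega\cdot(\nabla+iA_j),\qquad(\pd_t+2\sigma\omega\cdot\nabla)\rho=0.$$
So \eqref{transport} gives
$$e^{-i\theta}P_jU_j=-2\sigma\omega\cdot\bigl(A_j(t)-A_j(t_0)\bigr)\rho a_j+(\Delta_{A_j}+q_j)(\rho a_j).$$
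The right-hand side vanishes for $t\notin J$. For $t\in J$ it is bounded by $C$, since $\sigma|t-t_0|\leq R+1$. This proves \eqref{p1}.

By \eqref{P} and \eqref{c2}, $P_1-P_2=2iA\cdot\nabla-A\cdot(A_1+A_2)+q$, which yields \eqref{p2}. It follows that $\norm{(P_1-P_2)U_j}_*\leq C|J|(1+\sigma m)$, and \eqref{p3} results from this and \eqref{p1}.

Finally, $|\pd_t^kU_1|\leq C\sigma^{6}\mathbf 1_J$ for $k\leq3$ and $|\pd_x^\alpha U_1|\leq C\sigma^2\mathbf 1_J$ for $|\alpha|\leq2$. By the trace theorem,
$$\norm{U_1}_{\cH(\Sigma)}\leq C\left(\norm{U_1}_{H^3(0,T;L^2(\pd\Omega))}+\norm{U_1}_{L^2(0,T;H^2(\Omega))}\right)\leq C\sigma^6|J|^{1/2}.$$
As $\norm{U_2}_{L^2(\Sigma)}\leq C|J|^{1/2}$, we get \eqref{p4}.
\end{proof}

\section{Proof of the stability estimate \eqref{mA}}\label{s4}

The left-hand sides of \eqref{mA} and \eqref{mq} are at most $C$, so we may assume that $\norm{\Lambda_1-\Lambda_2}\leq1$. It then suffices to bound them by $C\epsilon^r$ and $C\epsilon^s$, where $\epsilon\in(0,1]$ is any number with $\norm{\Lambda_1-\Lambda_2}\leq\epsilon$.

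\subsection{An integral inequality}
We first relate the packets to the DN maps.

\begin{lemma}\label{green}
We have
$$\abs{\int_Q\bigl((P_1-P_2)U_1\bigr)\overline{U_2}}\leq\epsilon\norm{U_1}_{\cH(\Sigma)}\norm{U_2}_{L^2(\Sigma)}+2\sum_{j=1}^2\norm{P_jU_1}_*\norm{P_jU_2}_*.$$
\end{lemma}

\begin{proof}
Let $g$ be the trace of $U_1$ on $\Sigma$, and let $u_j$ solve \eqref{ibvp} for the operator $P_j$. The function $v_j:=U_1-u_j$ vanishes on $\Sigma$ and at $t=0$, and $P_jv_j=P_jU_1$. Since $U_2(T)=0$ and the potentials are real, Green's formula reads
\begin{equation}\label{gr}
\int_Q(P_jU_1)\overline{U_2}=\int_\Sigma(\pd_\nu v_j)\overline{U_2}+\int_Qv_j\overline{P_jU_2}.
\end{equation}
By \eqref{energy}, the last integral has modulus at most $2\norm{P_jU_1}_*\norm{P_jU_2}_*$. Moreover $\pd_\nu(v_1-v_2)=(\Lambda_2-\Lambda_1)g$, because $A_1=A_2$ on $\Sigma$. Subtracting the two identities \eqref{gr} proves the lemma.
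\end{proof}

The next lemma contains all the information that we draw from the boundary data.

\begin{lemma}\label{frozen}
Let $t_0\in[0,T]$, $\omega\in\mathbb S^{n-1}$, and let $\phi$ be given by \eqref{phi}. For every $\beta\in C^2(\overline\Omega)$ with $\omega\cdot\nabla\beta=0$,
\begin{align}
\abs{\int_\Omega\omega\cdot A(t_0)\,e^{i\phi}\beta\,dx}&\leq C\epsilon^{1/6}\norm{\beta}_{C^2(\overline\Omega)},\label{fA}\\
\abs{\int_\Omega q(t_0)\,e^{i\phi}\beta\,dx}&\leq C(\epsilon^{1/7}+m^{1/2})\norm{\beta}_{C^2(\overline\Omega)}.\label{fq}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $\norm{\beta}_{C^2(\overline\Omega)}=1$. For $\sigma\geq\sigma_0$, put
$$L(f):=2\sigma\int_QfU_1\overline{U_2}=\int_\Omega\left(\int_Jf\;2\sigma\rho^2\,dt\right)e^{i\phi}\beta\,dx.$$
The right-hand side of \eqref{p2} has integral at most $C\sigma^{-1}m$. So Lemmas \ref{packets} and \ref{green} give
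\begin{equation}\label{key}
\abs{L(\omega\cdot A)-\frac{1}{2\sigma}L(q)}\leq C(\sigma^5\epsilon+\sigma^{-2}+\sigma^{-1}m).
\end{equation}
For each $x\in\Omega$, the measure $2\sigma\rho^2dt$ is a probability measure on $J$. As $A$ and $q$ are Lipschitz in $t$, the numbers $L(\omega\cdot A)$ and $L(q)$ differ by at most $C\sigma^{-1}$ from the integrals in \eqref{fA} and \eqref{fq}, respectively. We also have $|L(q)|\leq C$ and $|L(\omega\cdot A)|\leq Cm\leq C$. Solving \eqref{key} for each of its two terms in turn, we find
\begin{align*}
\abs{\int_\Omega\omega\cdot A(t_0)\,e^{i\phi}\beta\,dx}&\leq C(\sigma^5\epsilon+\sigma^{-1}),\\
\abs{\int_\Omega q(t_0)\,e^{i\phi}\beta\,dx}&\leq C(\sigma^6\epsilon+\sigma^{-1}+\sigma m).
\end{align*}
Both bounds also hold for $0<\sigma<\sigma_0$, since their left-hand sides are at most $C$. Take $\sigma^{-1}=\epsilon^{1/6}$ in the first and $\sigma^{-1}=\epsilon^{1/7}+m^{1/2}$ in the second.
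\end{proof}

\subsection{Estimation of the Fourier transform of $A$}
We use the Fourier transform in space only, $\hat f(\xi):=\int_{\R^n}e^{-ix\cdot\xi}f(x)\,dx$.

\begin{lemma}\label{fourier}
For all $t_0\in[0,T]$ and $\xi\in\R^n$, we have $|\hat A(t_0,\xi)|\leq C\epsilon^{1/12}$.
\end{lemma}

\begin{proof}
Let $\omega$ be a unit vector orthogonal to $\xi$, and put
$$I(x):=\int_\R\omega\cdot A(t_0,x+\kappa\omega)\,d\kappa,\qquad\beta:=\Delta e^{-iI}.$$
Both functions are constant in the direction $\omega$, so $\Delta$ acts here as the Laplacian of $\omega^\perp$. By \eqref{regA}, $\norm{\beta}_{C^2(\R^n)}\leq C$. The restriction of $I$ to $\omega^\perp$ is supported in $B_R$.

We have $\omega\cdot A(t_0)e^{i\phi}=i\omega\cdot\nabla e^{i\phi}$, and $\phi(y+\kappa\omega)$ goes from $I(y)$ to $0$ as $\kappa$ runs through $\R$. Integrating along these lines, and then by parts in $\omega^\perp$, we get
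$$\int_\Omega\omega\cdot A(t_0)\,e^{i\phi}\beta\,dx=i\int_{\omega^\perp}(1-e^{iI})\Delta e^{-iI}\,dy=i\int_{\omega^\perp}|\nabla I|^2\,dy.$$
Now Poincar\'e's inequality in $\omega^\perp\cap B_R$ and \eqref{fA} give
$$|\omega\cdot\hat A(t_0,\xi)|=\abs{\int_{\omega^\perp}e^{-iy\cdot\xi}I(y)\,dy}\leq C\norm{\nabla I}_{L^2(\omega^\perp)}\leq C\epsilon^{1/12}.$$
This bounds every component of $\hat A(t_0,\xi)$ orthogonal to $\xi$, and $\xi\cdot\hat A(t_0,\xi)=0$ by \eqref{regA}.
\end{proof}

\subsection{Completion of the proof}
For $k>-N$, H\"older's inequality on the Fourier side gives
\begin{equation}\label{interp}
\norm{f}_{H^k(\R^n)}\leq C\norm{f}_{H^{-N}(\R^n)}^{\mu}\norm{f}_{H^{k+1}(\R^n)}^{1-\mu},\qquad\mu:=\frac1{N+k+1}.
\end{equation}
Take $N=(n+1)/2$. Then $\norm{A(t)}_{H^{-N}(\R^n)}\leq C\epsilon^{1/12}$ for all $t$, by Lemma \ref{fourier}. For $k=5$ we have $\mu/12=r$, so
$$\norm{A(t)}_{H^5(\R^n)}\leq C\epsilon^r\left(1+\norm{A(t)}_{H^6(\R^n)}\right)\quad\mbox{for a.e. }t\in(0,T).$$
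Taking the $L^2(0,T)$ norm and using \eqref{regA}, we obtain \eqref{mA}. For $k=0$, the same argument gives
\begin{equation}\label{msmall}
m\leq C\epsilon^{\frac1{6(n+3)}}.
\end{equation}

\section{Proof of the stability estimate \eqref{mq}}\label{s5}

Given $t_0\in[0,T]$ and $\xi\in\R^n$, choose a unit vector $\omega$ orthogonal to $\xi$ and apply \eqref{fq} with $\beta(x)=e^{-ix\cdot\xi}$. Removing the factor $e^{i\phi}$ changes the integral by at most
$$C\norm{\phi}_{L^1(\Omega)}\leq C\norm{A(t_0)}_{L^1(\Omega)}\leq Cm.$$
In view of \eqref{msmall} and $\epsilon\leq1$, it follows that
$$|\hat q(t_0,\xi)|\leq C(1+|\xi|^2)\,\epsilon^{\frac1{12(n+3)}}.$$
Hence $\norm{q(t_0)}_{H^{-N}(\R^n)}\leq C\epsilon^{\frac1{12(n+3)}}$ for $N=(n+5)/2$. Since $\norm{q(t_0)}_{L^2(\R^n)}\leq C$, inequality \eqref{interp} with $k=-1$ yields
$$\sup_{t\in[0,T]}\norm{q(t)}_{H^{-1}(\R^n)}\leq C\epsilon^s.$$
Finally, every $f\in C_0^\infty(Q)$ satisfies
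$$\abs{\int_Qqf}\leq\int_0^T\norm{q(t)}_{H^{-1}(\R^n)}\norm{f(t)}_{H^1(\R^n)}\,dt\leq C\epsilon^s\norm{f}_{H^1(Q)}.$$
This is \eqref{mq}, and Theorem \ref{main} is proved. \qed

\end{document}
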